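\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\comp}{comp}

\title{The optimal security exponent for three-round cascaded LRW2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

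\begin{abstract}
We prove that three rounds of the cascaded LRW2 tweakable block cipher on $n$ bits withstand $2^{(1-\delta)n}$ adaptive encryption and decryption queries, for every fixed $\delta>0$. The hash functions need only be almost XOR-universal. The exponent is best possible, and by an attack of Mennink so is the number of rounds. The same bound holds for five rounds of cascaded LRW1. The proof combines a concentration argument for the graph of hash collisions with a self-bounding recursion for the number of embeddings of a labelled forest.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge1$ let $N=2^n$, and let $\cT$ be a finite set of \emph{tweaks}. A \emph{tweakable permutation} is a family $E=(E_t)_{t\in\cT}$ of permutations of $\{0,1\}^n$. It is \emph{ideal} if the $E_t$ are independent and uniform. A distinguisher may ask adaptively for values $E_t(x)$ and $E_t^{-1}(y)$, and has unlimited computing time. For a random tweakable permutation $E$, we write $\Adv_E(q)$ for the largest difference between the probabilities with which a $q$-query distinguisher accepts $E$ and accepts the ideal family.

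A random function $h:\cT\to\{0,1\}^n$ is \emph{$(\kappa/N)$-almost XOR-universal} (AXU) if $\PP(h(t)\oplus h(t')=z)\le\kappa/N$ for all $z$ and all $t\ne t'$. The cascade $\mathrm{CLRW2}_r$ is the composition of the rounds
\[
x\longmapsto \pi_i\big(x\oplus h_i(t)\big)\oplus h_i(t),\qquad i=1,\dots,r,
\]
where the $\pi_i$ are uniform permutations, the $h_i$ are AXU, and all are independent.

We determine the security exponent of this construction for every $r\ge3$. To do so we control two quantities attached to an attack on three rounds.
\begin{enumerate}
\item {\bf Component sizes.} Each query joins an input of $\pi_1$ to an output of $\pi_3$, and so the queries form a bipartite graph $F$. For $q$ well below $N$ we expect $F$ to be a forest of shallow trees, with
\[
\Phi(F):=\sum_{T}|T|^2
\]
much smaller than $N$. The sum is over the components with at least one edge, and $|T|$ is the number of vertices.
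\item {\bf Embedding counts.} The middle round defines a bipartite graph $H$ with one perfect matching for each tweak. We expect $H$ to contain about as many copies of $F$ as it would if these matchings were independent.
\end{enumerate}

\subsection{Background on cascades}

Liskov, Rivest and Wagner \cite{LRW} formalised tweakable block ciphers and gave two constructions, now called LRW1 and LRW2. Both are limited by the birthday bound of $2^{n/2}$ queries. Landecker, Shrimpton and Terashima \cite{LST} proposed the two-round cascade of LRW2, with security up to $2^{2n/3}$ queries. Mennink \cite{Men} found an attack on two rounds using $2n^{1/2}2^{3n/4}$ queries. Jha and Nandi \cite{JN} then proved security up to about $2^{3n/4}$ queries under the AXU assumption alone.

Longer cascades were analysed by Lampe and Seurin \cite{LS} with a coupling argument. For even $r$ they obtained security up to $2^{rn/(r+2)}$ queries, and they conjectured security up to $2^{rn/(r+1)}$ queries. To our knowledge, the best exponent available for three rounds has remained the $3/4$ inherited from two rounds, and the true exponent was not known for any $r\ge3$.

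For LRW1 one takes $\cT=\{0,1\}^n$, and $\mathrm{CLRW1}_r$ applies $r$ independent uniform permutations, adding the tweak between consecutive ones. Zhang, Qin and Guo \cite{ZQG} obtained the exponent $(r-1)/(r+1)$ for odd $r$. Three rounds admit a birthday attack \cite{JKNS}, and four rounds are secure up to about $2^{3n/4}$ queries \cite{DDDM,JKNS}.

\subsection{Collisions and mirror theory}

Proofs in this area usually need a lower bound for the number of solutions, in distinct unknowns, of a system of equations. Such bounds go under the name of mirror theory; see \cite{CDNPS}. To allow nearly $N$ equations they require the connected blocks of the system to be very small.

AXU hashing does not provide small blocks. It bounds the probability of each single collision, and this is compatible with about $q/\sqrt N$ queries colliding at one vertex. It also says nothing directly about long chains of collisions. We must therefore exclude long chains by using the randomness of the answers, and we must count embeddings of forests whose trees may have nearly $\sqrt N$ vertices.

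\subsection{Results}

\begin{theorem}[Main theorem]\label{thm:main}
For every $\delta\in(0,1)$ and $A\ge1$ there is a constant $C$ with the following property. Suppose that $|\cT|\le2^{n^A}$, and that the hash functions are $(\kappa/N)$-AXU with $\kappa\le n^A$. Then for all $r\ge3$ and $q\le2^{(1-\delta)n}$,
\begin{equation}\label{eq:main}
\Adv_{\mathrm{CLRW2}_r}(q)\le Cn^C\,2^{-\delta n/2}.
\end{equation}
\end{theorem}

In particular, the theorem applies to $h_i(t)=k_it$ in the field with $N$ elements. If the $\pi_i$ are replaced by a block cipher under independent keys, the usual hybrid argument adds $r$ times its strong pseudorandom permutation advantage.

\begin{remark}[Optimality]
Fix $r$, and suppose that the hash keys have polynomial length and $|\cT|>r$. The complete tables of $r+1$ tweaks take at most $(N!)^r2^{\mathrm{poly}(n)}$ values under the cascade, against $(N!)^{r+1}$ in the ideal case. So $(r+1)N$ queries suffice to distinguish. Together with \cite{LRW,Men,JN}, this shows that the security exponent of $\mathrm{CLRW2}_r$ is $1/2$ for $r=1$, is $3/4$ for $r=2$, and is $1$ for every $r\ge3$.
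\end{remark}

\begin{remark}
The result is asymptotic. Our constant $C$ grows exponentially in $1/\delta$, so \eqref{eq:main} gives no numerical guarantee at $n=128$. We do not prove security up to $cN$ queries.
\end{remark}

\subsection{Extension to general outer layers}

As in the LRW+ framework of \cite{JKNS}, the outer masks may be replaced by any almost universal tweakable permutations. Let $g,g'$ be tweakable permutations and let $\alpha,\beta:\cT\to\{0,1\}^n$. Suppose that these four objects are jointly random, and that
\begin{align}
\PP\big(g_t(x)=g_{t'}(x')\big),\ \PP\big(g'_t(x)=g'_{t'}(x')\big)&\le\kappa/N&&\text{for }(t,x)\ne(t',x'),\label{eq:U1}\\
\PP(\alpha_t=\alpha_{t'}\mid g,g'),\ \PP(\beta_t=\beta_{t'}\mid g,g')&\le\kappa/N&&\text{for }t\ne t'.\label{eq:U2}
\end{align}
With uniform permutations $\pi_1,\pi_2,\pi_3$, independent of each other and of the above, define
\begin{equation}\label{eq:E}
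E_t(x)=(g'_t)^{-1}\Big(\pi_3\Big(\pi_2\big(\pi_1(g_t(x))\oplus\alpha_t\big)\oplus\beta_t\Big)\Big).
\end{equation}

\begin{theorem}[General outer layers]\label{thm:gen}
With $\delta,A,\cT,\kappa,q$ as in Theorem \ref{thm:main}, the bound \eqref{eq:main} holds for $\Adv_E(q)$.
\end{theorem}

To obtain Theorem \ref{thm:main} for $r=3$, take $g_t(x)=x\oplus h_1(t)$, $g'_t(y)=y\oplus h_3(t)$, $\alpha=h_1\oplus h_2$ and $\beta=h_2\oplus h_3$. Further independent rounds cannot increase the advantage, since a distinguisher can simulate them and they preserve the ideal distribution.

\begin{corollary}
The bound \eqref{eq:main} holds for $\mathrm{CLRW1}_r$ whenever $r\ge5$.
\end{corollary}

\begin{proof}
For $r=5$ call the permutations $\pi_0,\dots,\pi_4$. Take $g_t(x)=\pi_0(x)\oplus t$, $g'_t(y)=\pi_4^{-1}(y)\oplus t$ and $\alpha_t=\beta_t=t$. Then \eqref{eq:U1} and \eqref{eq:U2} hold with $\kappa=2$.
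\end{proof}

Section \ref{sec:red} reduces Theorem \ref{thm:gen} to two propositions, one for each of the quantities above. Section \ref{sec:forest} proves the first. Section \ref{sec:walks} collects estimates on walks in $H$, and Section \ref{sec:emb} uses them to prove the second.

\subsection{Notation}

We fix $\delta$ and $A$, assume that $n$ is large, and put
\[
q=\lfloor N^{1-\delta}\rfloor,\qquad \rho=N^{-\delta},\qquad \eps=\rho^{1/2},\qquad J=\lceil4/\delta\rceil+1,\qquad D=4^J .
\]
Constants $C$, and those implicit in $O(\cdot)$, depend only on $\delta$ and $A$. We write $a\lesssim b$ if $a\le n^Cb$. The falling factorial is denoted $(N)_k$.

All graphs are bipartite, with a left and a right side, and may have parallel edges. Edges are labelled by tweaks, and the edges with any one label form a matching. Homomorphisms preserve sides and labels, and an \emph{embedding} is an injective homomorphism.

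\section{Transcripts and embeddings}\label{sec:red}

We may assume that the distinguisher is deterministic, makes exactly $q$ queries, and never asks for a value that it already knows. After the last query we reveal $(g,g',\alpha,\beta)$. In the ideal experiment these are sampled independently of the queries and answers.

The \emph{collision graph} $F$ has, for each query $E_t(x)=y$, an edge labelled $t$ from the left vertex $g_t(x)$ to the right vertex $g'_t(y)$. Isolated vertices are omitted.

\begin{proposition}[Component sizes]\label{prop:forest}
In the ideal experiment, except with probability $\lesssim\eps$,
\begin{equation}\label{eq:F}
F\text{ is a forest},\qquad\text{its trees have diameter at most }D,\qquad \Phi(F)\le\eps N .
\end{equation}
\end{proposition}

The \emph{host graph} $H$ has a copy of $\{0,1\}^n$ on each side. For each $t$, the left vertex $x$ is joined by an edge labelled $t$ to the right vertex $\pi_2(x\oplus\alpha_t)\oplus\beta_t$. The pair $(z,\pi_2(z))$ with $z=x\oplus\alpha_t$ is the \emph{entry} of this edge.

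Two labels \emph{clash} if $\alpha_t=\alpha_{t'}$ or $\beta_t=\beta_{t'}$. In particular, every label clashes with itself. Two edges of $H$ with a common vertex and a common entry have clashing labels. Let $m(t)$ be the number of edges of $F$ whose label clashes with $t$ and is different from $t$. For distinct vertices $w,u$ in one tree of $F$, let $[w,u]$ be the word of labels along the path from $w$ to $u$. We shall require that
\begin{equation}\label{eq:C}
\text{adjacent edges of $F$ do not have clashing labels},\qquad
\Xi:=\sum_{(w,u)}\ \sum_{t\text{ in }[w,u]}m(t)\le\eps N,
\end{equation}
where letters are counted with multiplicity.

For a graph $R$ with $v_1$ left vertices, $v_2$ right vertices and $q_t$ edges labelled $t$, put
\[
I(R)=\frac{(N)_{v_1}(N)_{v_2}}{\prod_t(N)_{q_t}} .
\]

\begin{proposition}[Embedding counts]\label{prop:emb}
Fix $F,\alpha,\beta$ satisfying \eqref{eq:F} and \eqref{eq:C}. Then the number $\emb(F,H)$ of embeddings of $F$ in $H$ satisfies
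\[
\E_{\pi_2}\emb(F,H)\ge(1-O(\eps))\,I(F).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We use Patarin's coefficient-H method \cite{Pat}. In the ideal experiment, condition on the queries, the answers and $(g,g')$, and suppose that \eqref{eq:F} holds. By \eqref{eq:U2}, two distinct labels clash with probability at most $2\kappa/N$. So the first part of \eqref{eq:C} fails with probability at most $2\kappa\eps$, and $\E\,\Xi\le2\kappa D\rho\,\eps N$. By Markov's inequality and Proposition \ref{prop:forest}, both \eqref{eq:F} and \eqref{eq:C} hold except with probability $\lesssim\eps$.

Fix a transcript for which they hold. Given $(g,g',\alpha,\beta)$, its ideal probability is $1/\prod_t(N)_{q_t}$. The construction \eqref{eq:E} produces it exactly when $\pi_1$ on the left and $\pi_3^{-1}$ on the right embed $F$ in $H$. The ratio of its real probability to its ideal probability is therefore $\E\emb(F,H)/I(F)\ge1-O(\eps)$. Summing over transcripts, the total variation distance between the two experiments is $\lesssim\eps$.
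\end{proof}

\section{Uniform control on component sizes}\label{sec:forest}

In this section we prove Proposition \ref{prop:forest}, working in the ideal experiment.

A \emph{point} is a triple $p=(\text{side},t,x)$. The set $\cP$ of points satisfies $\log|\cP|\lesssim1$. The $i$th query consists of a \emph{chosen point} $c_i$ and an \emph{answer point} $a_i$ on the opposite side, and no point is used twice. Given the past, $c_i$ is determined, and $a_i$ is uniform among at least $N/2$ points with a fixed side and tweak. We write $\E_{i-1}$ for expectation given the first $i-1$ queries.

A \emph{key} is a value $k$ of $(g,g')$, and $\mu$ is the law of the key. After splitting keys into copies we may assume that $\mu(k)\le1/(2N)$ for all $k$. A key sends the point $p$ to the vertex $\nu(p)=g_t(x)$ or $g'_t(x)$, according to its side. Let $G_i=G_i(k)$ be the graph of the first $i$ queries on all $2N$ vertices, and let $s_i(p)$ be the number of vertices in the component of $\nu(p)$ in $G_i$. For a fixed key, given the past, $\nu(a_i)$ takes any particular value with probability at most $2/N$.

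We follow all keys at once and show that certain sets of keys have small measure, simultaneously for all points that the distinguisher could choose. This is the principle behind sum-capture lemmas such as the one in \cite{CLLSS}. We use the following standard inequality.

\begin{lemma}\label{lem:mart}
Let $Y_i\ge0$ be determined by the first $i$ queries, and let $\theta,y>0$. With probability at least $1-e^{-y}$, for all $i$,
\[
\sum_{j\le i}Y_j\one[Y_j\le\theta]\le2\sum_{j\le i}\E_{j-1}Y_j+\theta y .
\]
\end{lemma}

\begin{proof}
Since $e^x\le1+2x$ on $[0,1]$, the process $\exp\big(\theta^{-1}\sum_{j\le i}(Y_j\one[Y_j\le\theta]-2\E_{j-1}Y_j)\big)$ is a supermartingale. Apply the maximal inequality.
\end{proof}

\subsection{Neighbourhoods of sets of points}

For $P\subset\cP$, let $e_\ell(P)$ be the number of edges of $G_q$ with an endpoint within distance $\ell$ of $\nu(P)$. Call $P$ \emph{closed} if it contains both points or neither point of each query.

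\begin{lemma}\label{lem:sets}
There are constants $\zeta_0,\dots,\zeta_D\lesssim\rho$ such that, with probability $1-O(1/N)$, the following hold for all $\ell\le D$.
\begin{enumerate}
\item[(a)] If $P,P'$ are nonempty, disjoint and closed, and $|P||P'|\le8q$, then
\[
\mu\{\dist_{G_q}(\nu(P),\nu(P'))\le\ell\}\le\zeta_\ell.
\]
\item[(b)] For every nonempty $P\subset\cP$, we have $\mu\{e_\ell(P)>2|P|\}\le2\zeta_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (a) implies (b) for the same $\ell$. We may assume $|P|\le q$. The smallest closed set $\bar P\supset P$ has at most $2|P|$ points and contains at most $|P|$ queries. Sample $\lceil q/|P|\rceil$ of the other queries independently and uniformly, and let $P'$ be the set of their points. Then $|\bar P||P'|\le8q$. For a key with $e_\ell(P)>2|P|$, more than $|P|$ of the other queries come within distance $\ell$ of $\nu(P)$. One of these is sampled with probability at least $1-1/e>1/2$. Averaging (a) over $P'$ gives (b).

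By \eqref{eq:U1}, statement (a) holds for $\ell=0$ with $\zeta_0=8\kappa\rho$. Suppose that it holds for $\ell$. Fix any nonempty sets with $|P|\le|P'|=b$ and $|P|b\le8q$. Let $Y_i$ be the measure of the keys for which
\begin{itemize}
\item the distance from $\nu(P)$ to $\nu(P')$ first becomes at most $\ell+1$ in $G_i$, and
\item $e_\ell(P)\le2|P|$ and $e_\ell(P')\le2b$ when these are computed in $G_{i-1}$.
\end{itemize}
For such a key, $\nu(c_i)$ is within distance $\ell$ of one set and $\nu(a_i)$ is within distance $\ell$ of the other, in $G_{i-1}$. As long as $e_\ell(P)\le2|P|$, at most $3|P|$ vertices are within distance $\ell$ of $\nu(P)$. Moreover $\nu(c_i)$ is one of them for at most $3|P|$ values of $i$, since each such step increases $e_\ell(P)$. The same holds for $P'$. Hence
\[
\sum_i\E_{i-1}Y_i\le2\cdot3|P|\cdot3b\cdot\frac2N=O(\rho).
\]
Put $b'=\max(1,\lfloor b/2\rfloor)$. Apply Lemma \ref{lem:mart} with $\theta=\zeta_\ell/b'$ and $y=4b\log|\cP|$, and take a union bound over the at most $|\cP|^{2b}$ pairs for each $b$. With probability $1-O(1/N)$, for every pair, the terms $Y_i\le\theta$ have sum $\lesssim\rho+\zeta_\ell$.

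Now suppose that $P,P'$ are disjoint and closed. If $Y_i>0$, then for some key the $i$th edge lies on a shortest path from $\nu(P)$ to $\nu(P')$ in $G_i$. Its two points are then not both in $P$, and so neither is. Take any $b'$ or fewer such indices, and let $P''$ be the set of their points. This set is closed and disjoint from $P$, and $|P||P''|\le8q$. The sets of keys measured by different $Y_i$ are disjoint, and those of the chosen indices satisfy $\dist(\nu(P),\nu(P''))\le\ell$. So the chosen terms have sum at most $\zeta_\ell$. It follows that fewer than $b'$ terms exceed $\theta$, and that these have sum at most $\zeta_\ell$.

Any other key with distance at most $\ell+1$ either has distance zero or lies in one of the sets in (b) for $P$ and $P'$. These keys have measure at most $\zeta_0+4\zeta_\ell$. Thus (a) holds for $\ell+1$ with $\zeta_{\ell+1}\lesssim\rho+\zeta_\ell$.
\end{proof}

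\subsection{Levels and live keys}

To detect long paths we define, for each key, sets of vertices $\Lambda_d(i)$ that increase with $i$. The set $\Lambda_0(i)$ contains every vertex, and $\Lambda_d(0)=\varnothing$ for $d\ge1$. If an end of the $i$th edge lies in $\Lambda_{d-1}(i-1)$, then at step $i$ we add to $\Lambda_d$ the whole component of the other end in $G_{i-1}$. Thus $\Lambda_1(i)$ is the set of non-isolated vertices of $G_i$.

\begin{lemma}\label{lem:path}
If $G_i$ contains a path with $D$ edges, then $\Lambda_J(i)\ne\varnothing$.
\end{lemma}

\begin{proof}
Delete the most recent edge of the path and keep the longer remaining part. Since $D=2^{2J}$, we can do this $2J$ times. At least $J$ times the kept part lies on the same side of the deleted edge, say the left. List $J$ of the corresponding deleted edges from left to right as $f_1,\dots,f_J$. They were added in this order, and all edges between $f_d$ and $f_{d+1}$ are older than $f_d$. By induction on $d$, the arrival of $f_d$ puts the component of its right end into $\Lambda_d$, and for $d<J$ this component contains the left end of $f_{d+1}$.
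\end{proof}

Let $\eta_d(i)$ be the number of $j\le i$ with $\nu(c_j)\in\Lambda_d(j-1)$, and put $V_d=3q\rho^{(d-1)/4}$ for $d\ge0$. A key is \emph{regular} at time $i$ if
\[
G_i\text{ is a forest},\qquad\Phi(G_i)\le\eps N,\qquad|\Lambda_d(i)|+\eta_d(i)\le V_d\quad(1\le d\le J).
\]
Since $V_J<1$, Lemma \ref{lem:path} shows that a regular key has no path with $D$ edges. So it suffices to prove that most keys are regular at time $q$.

We would like the mean of $s_i(p)$ over keys to be small for every point $p$. We enforce this by discarding a few keys, using exponential prices as in online admission control \cite{AAP}. Initially each key $k$ is \emph{alive} and carries the function $\sigma_k\equiv1$ on $\cP$. Put
\[
X(p)=\sum_k\mu(k)\sigma_k(p),\qquad y(p)=\exp\Big(\frac{X(p)}{100n}\Big),\qquad\Pi=\sum_py(p),
\]
and let $\Pi_0$ be the initial value of $\Pi$.

After query $i$, the live keys that are not regular die. The remaining live keys are examined one at a time, in a fixed order. For the key $k$ we replace $\sigma_k$ by $s_i$, and charge the resulting increase of $\Pi$ to $k$. If this would take the total charge of $k$ above $\mu(k)\Pi_0$, we make no replacement, and $k$ dies instead. In that case we say that $k$ is \emph{discarded}.

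The set of keys alive at time $i$ is determined by the first $i$ queries. At the end, $\sigma_k$ equals $s_i$ for the last time $i$ at which $k$ was alive. We always have $\Pi\le2\Pi_0$, and therefore
\begin{equation}\label{eq:X}
X(p)\lesssim1\qquad\text{for all }p\in\cP .
\end{equation}

\begin{lemma}\label{lem:discard}
With probability $1-O(1/N)$, the discarded keys have measure $\lesssim\rho$.
\end{lemma}

\begin{proof}
Work on the event of Lemma \ref{lem:sets}. Let $y$ and $\Pi$ have their final values, and put $\bar y=y/\Pi$. Increasing $\sigma_k(p)$ by $\Delta\le2N$ incurs a charge of at most $2y(p)\mu(k)\Delta/(100n)$. A key discarded at time $i$ is regular at that time, so $s_i(p)-1\le e_D(\{p\})$. Adding up its charges, including the refused one, gives
\[
\sum_p\bar y(p)\,e_D(\{p\})>25n .
\]
Hence there is a power of two $s\in[4,N]$ with $\bar y\{p:e_D(\{p\})\ge s\}\ge10/s$. Let $P_s$ consist of $s/4$ independent samples from $\bar y$. For this key, $e_D(P_s)\ge s>2|P_s|$ with probability at least $1/2$. Averaging Lemma \ref{lem:sets}(b) over $P_s$ and summing over $s$, we see that the discarded keys have measure at most $4n\zeta_D$.
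\end{proof}

\begin{lemma}\label{lem:hit}
With probability $1-O(1/N)$, the following hold for every $i$ and every point $p$ not used by the first $i$ queries.
\begin{enumerate}
\item[(a)] Let $p'\ne p$ and $1\le b\le2N$. Consider the keys that are alive at some time $j\le i$ at which $\nu(p)$ and $\nu(p')$ lie in a common component with at most $b$ vertices. These have measure $\lesssim b/N$.
\item[(b)] Let $1\le d\le J$. The keys that are alive at some time $j\le i$ with $\nu(p)\in\Lambda_d(j)$ have measure $\lesssim(V_{d-1}+1)/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. For a fixed key $k$, there are at most $\sigma_k(p)$ steps $j$ such that $k$ is alive at time $j-1$ and $\nu(c_j)$ lies in the component of $\nu(p)$ in $G_{j-1}$. Indeed, each such step adds an edge to that component.

(a) We prove the bound for the keys where the distance between the two vertices is at most $\ell$, by induction on $\ell\le D$. The case $\ell=0$ is \eqref{eq:U1}. Let $Y_j$ be the measure of the keys alive at time $j$ for which the two vertices become connected at step $j$, at distance at most $\ell$ and in a component with at most $b$ vertices. The $j$th edge must join the two components, in one of two directions. By the observation, its analogue for $p'$, and \eqref{eq:X},
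\[
\sum_j\E_{j-1}Y_j\le\sum_k\mu(k)\Big(\sigma_k(p)\,\frac{2b}N+b\,\frac{2\sigma_k(p)}N\Big)\lesssim\frac bN .
\]
For a key counted by $Y_j$, the vertex $\nu(p)$ is within distance $\ell-1$ of $\nu(c_j)$ or $\nu(a_j)$ in $G_{j-1}$. For $j\le i$ we have $p\ne c_j,a_j$, so the induction hypothesis gives $Y_j\lesssim b/N$. Now apply Lemma \ref{lem:mart} with $y=5\log|\cP|$, and take a union bound over $p,p'$ and $b$.

(b) The case $d=1$ follows from \eqref{eq:U1}. For $d\ge2$, let $Y_j$ be the measure of the keys alive at time $j$ for which $\nu(p)$ enters $\Lambda_d$ at step $j$. One end of the $j$th edge then lies in $\Lambda_{d-1}(j-1)$, and the other lies in the component of $\nu(p)$ in $G_{j-1}$. Therefore
\[
\sum_j\E_{j-1}Y_j\le\sum_k\mu(k)\Big((V_{d-1}+1)\frac{2\sigma_k(p)}N+\sigma_k(p)\frac{2V_{d-1}}N\Big)\lesssim\frac{V_{d-1}+1}N .
\]
That component is contained in $\Lambda_d(j)$, so it has at most $V_d$ vertices. By (a), $Y_j\lesssim(V_d+1)/N$ for $j\le i$. Apply Lemma \ref{lem:mart} as before.
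\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forest}]
Let the key be random, and let $\tau$ be the step at which it dies, or $q$ if it survives. By \eqref{eq:X},
\[
\E\sum_{j\le\tau}s_{j-1}(c_j)\lesssim q .
\]
Given the past and a live key, $s_{j-1}(a_j)$ has mean at most $1+2\Phi(G_{j-1})/N\le3$. Step $j$ closes a cycle with probability at most $2s_{j-1}(c_j)/N$, and it increases $\Phi$ by at most $4s_{j-1}(c_j)s_{j-1}(a_j)$. Hence $G_\tau$ has a cycle with probability $\lesssim\rho$, and $\Phi(G_\tau)>\eps N$ with probability $\lesssim\rho/\eps=\eps$.

Lemma \ref{lem:hit}(b), with $p=c_j$ and $i=j-1$, gives $\E\,\eta_d(\tau)\lesssim\rho(V_{d-1}+1)$. For $d\ge2$ it follows that
\[
\E|\Lambda_d(\tau)|\le3\,\E\,\eta_{d-1}(\tau)+\frac{2V_{d-1}}N\,\E\sum_{j\le\tau}s_{j-1}(c_j)\lesssim\rho(V_{d-2}+1).
\]
The variable $|\Lambda_d(\tau)|+\eta_d(\tau)$ is an integer, so it exceeds $V_d$ with probability
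\[
\lesssim\frac{\rho(V_{d-2}+1)}{\max(V_d,1)}\lesssim\eps .
\]
For $d=1$ it never exceeds $V_1=3q$. Together with Lemma \ref{lem:discard}, this shows that the key is alive, and hence regular, at time $q$ except with probability $\lesssim\eps$.
\end{proof}

\section{Walks in the host graph}\label{sec:walks}

From now on $F,\alpha,\beta$ are fixed and satisfy \eqref{eq:F} and \eqref{eq:C}. Only $\pi_2$ is random.

For a vertex $x$ of $H$ and a word $\omega$, let $x\omega$ be the end of the walk from $x$ with labels $\omega$. The map $x\mapsto x\omega$ is injective. A word is \emph{reduced} if consecutive letters do not clash. By \eqref{eq:C}, every word $[w,u]$ is reduced. On a walk with a reduced word, consecutive edges have different entries.

\begin{lemma}\label{lem:return}
If $\omega$ is reduced and has length $\ell\ge1$, then $\PP(x\omega=x)\le2\ell^2/N$.
\end{lemma}

\begin{proof}
We may assume $\ell\le N/2$. Reveal $\pi_2$ along the walk. A step with a new entry ends at a vertex that is uniform among at least $N-\ell$ values. The next step cannot reuse this entry, and it reuses an older one with probability at most $\ell/(N-\ell)$. If the last step has a new entry, it ends at $x$ with probability at most $1/(N-\ell)$.
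\end{proof}

We define a measure $\fm$ on words. For each $j\ge1$ and each sequence of pairs $(w_1,u_1),\dots,(w_j,u_j)$, every pair consisting of distinct vertices of one tree of $F$, put mass $(8/N)^j$ on the concatenation $[w_1,u_1]\cdots[w_j,u_j]$. The total mass is at most $\sum_j(8\eps)^j\le9\eps$. For a set $S$ of vertices of $H$, put
\[
\gamma_t(x,S)=\fm\{\omega:\ t\omega\text{ is reduced and }x\omega\in S\}.
\]
Here $t$ is a label or the empty word $\varnothing$, which clashes with nothing and has $m(\varnothing)=0$.

A \emph{placement} of a tree $T$ of $F$ is a homomorphism $T\to H$. For $w\in T$ and a vertex $x$ of $H$ on the same side, exactly one placement $P_{w,x}$ sends $w$ to $x$. So $T$ has $N$ placements. A \emph{piece} is the image of a nonempty subtree of $T$ under an injective placement. In a rooted tree or piece, $t_x$ denotes the label of the edge from $x$ to its parent, with $t_x=\varnothing$ at the root.

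Call $H$ \emph{sparse} if the following holds for every $K\ge1$. Whenever $Q_1,\dots,Q_K$ are disjoint rooted pieces of distinct trees, with union $S$,
\begin{equation}\label{eq:sparse}
\sum_{i=1}^K\sum_{x\in Q_i}\gamma_{t_x}(x,S\setminus Q_i)\le\frac K8 .
\end{equation}

\begin{lemma}\label{lem:sparse}
The graph $H$ is sparse with probability $1-O(1/N)$.
\end{lemma}

Two pieces may share many entries, so the events counted in \eqref{eq:sparse} are far from independent. We isolate the independent ones by counting coincidences, in the manner of Broder and Shamir \cite{BS}.

\begin{proof}
Choose $j_0=O(1)$ so that the sequences of more than $j_0$ pairs have total mass at most $1/N$. Fix $K$ distinct trees of $F$, a root in each, and a reduced word $\omega$ in the labels of $F$, of length $1\le\ell\le j_0D$. Form a rooted forest $R$ by attaching a new path labelled $\omega$ at every vertex $u$ of these trees for which $t_u\omega$ is reduced. All paths from the roots of $R$ have reduced words and length $O(1)$. Also $|R|=O(\eps N)$, and $|R|^2=O(K\eps N)$ by Cauchy--Schwarz. Any placements of the $K$ trees extend uniquely to a homomorphism $R\to H$.

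\emph{Step 1: coincidences.} Given such a homomorphism, we build a rooted forest $\cA$ whose edges are the distinct entries used. Each vertex of $R$ is assigned a node of $\cA$ on its own side, and the nodes are grouped into \emph{families}. Each root receives its own node, and every new node starts in a family of its own.

Process the other vertices $u$ in a fixed order of nondecreasing depth. Let $u^-$ be the parent of $u$, and let $z$ be the entry of the edge between their images.
\begin{itemize}
\item If $z$ is new, create a node for $u$, and join it by the edge $z$ to the node of $u^-$.
\item Otherwise assign to $u$ the end of $z$ on the side of $u$. If the other end of $z$ and the node of $u^-$ lie in different families, merge these families, and record the pair consisting of $u$ and the vertex that created $z$.
\end{itemize}
Finally, as long as two vertices with the same image have nodes in different families, merge the families and record that pair. We call each merge a \emph{coincidence}. It involves two nodes. By induction, the node of $u$ has depth at most that of $u$, so $\cA$ has depth $O(1)$.

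Each family can be given one unknown in $\{0,1\}^n$, in the following sense. Consider the images of its vertices, together with the inputs (on the left) or outputs (on the right) of the entries at its nodes. All of these differ from the unknown by constants that are determined by the record. This follows by induction along the process: a new entry introduces one unknown, and a merge eliminates one. At an unrecorded step, comparing constants within the family of $u^-$ decides whether the entry is old and, if so, which one it is. Thus the record determines the whole construction.

If there are $j$ coincidences and $e$ entries, then there are $K+e-j$ families. Each admissible value of the unknowns prescribes $\pi_2$ at $e$ distinct inputs. So a given record occurs, for some choice of placements, with probability at most
\[
\frac{N^{K+e-j}}{(N)_e}\le N^{K-j}\exp(|R|^2/N)\le(3N)^KN^{-j}.
\]
There are at most $\binom{2|R|^2}{j}$ records of size $j$, and this is at most $(C\eps N)^j$ when $j\ge K$. There are at most $N^{K+O(1)}$ choices of the rooted trees and of $\omega$. Since $\eps=N^{-\delta/2}$, a union bound shows that, with probability $1-O(1/N)$, every choice of $K$, rooted trees, word and placements has $O(K)$ coincidences. We assume this from now on.

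\emph{Step 2: walks between pieces.} Let $Q_1,\dots,Q_K$ be as in \eqref{eq:sparse}, and apply Step 1 to their trees, roots and placements. Let $n_\omega$ be the number of $x\in S$ such that $t_x\omega$ is reduced and $x\omega$ lies in a piece other than that of $x$. We claim that
\begin{equation}\label{eq:nomega}
n_\omega\le O(K)+\sum_{a=1}^\ell m(\omega_a).
\end{equation}

Let $Y$ be the set of edges on the paths in $\cA$ from the roots to the nodes involved in coincidences. Then $|Y|=O(K)$. Identify the nodes of each family. In the resulting graph, an edge outside $Y$ is a bridge, and it cuts off a tree containing no root. A path from a root of $R$ gives a non-backtracking walk in this graph. So once that walk uses an edge outside $Y$, it only descends.

Let $x$ be counted by $n_\omega$, and let $z_1,\dots,z_\ell$ be the entries on the walk from $x$ to $x'=x\omega$. The vertex $x$ is determined by $z_1$, the letter $\omega_1$ and its side. So at most $2|Y|$ choices of $x$ have $z_1\in Y$.

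Suppose that $z_1\notin Y$. Then $z_1,\dots,z_\ell$ is a descending path in the tree cut off by $z_1$. The vertex $x'$ of the other piece has the same family as the end of this path. Hence the path to $x'$ from the root of its own piece also ends with the entries $z_1,\dots,z_\ell$. Compare the two walks backwards from $x'$. If all their labels agreed, then $x$ would be an ancestor of $x'$, which is impossible because the pieces are disjoint. So at some position $a$ they have a common vertex and a common entry, but different labels. This gives an edge of $S$ that is counted by $m(\omega_a)$, and this edge and $a$ determine $x$. This proves \eqref{eq:nomega}.

The left side of \eqref{eq:sparse} is the integral of $n_\omega$ with respect to $\fm$. For sequences of more than $j_0$ pairs we use $n_\omega\le|S|\le\eps N$. The integral is therefore at most
\[
O(\eps K)+\sum_{j\ge1}j(8\eps)^{j-1}\frac{8\,\Xi}N+\eps=O(\eps K).\qedhere
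\]
\end{proof}

\section{Counting embeddings}\label{sec:emb}

In this section we prove Proposition \ref{prop:emb}. Until the last paragraph, $H$ is a fixed sparse graph. We pin part of $F$ inside $H$ and measure how the number of completions changes when one more vertex is pinned. Comparisons of neighbouring counts are familiar from the switching method \cite{Wor} and from mirror theory. The recursion below has the form of the Kirkwood--Salsburg equations \cite{Rue}.

\subsection{Allowed placements}

List the trees of $F$ as $T_1,T_2,\dots$, with sizes $s_1\le s_2\le\cdots$. Let $P$ be a placement of a tree $T$, and write $x_u$ for the image of $u$. Let $t(u,u')$ be the first letter of $[u,u']$, and let $t_e$ be the label of the edge $e$. Define
\[
\xi(P)=\one[P\text{ is not injective}]+\sum_{u\ne u'}\gamma_{t(u,u')}(x_u,\{x_{u'}\})+\frac{4|T|^2}N+\frac{16}N\sum_{e\in T}m(t_e).
\]
A bar denotes the average over the placements of a tree, as in $\bar\xi(T)$. The tree containing a vertex $w$ is denoted $T(w)$.

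We need only a lower bound, so we are free to forbid some placements. By induction on $i$ we define a function $\varphi_i\ge0$ on the vertices of $H$, and then the forbidden placements of $T_i$. Write $\varphi_i(P)=\sum_u\varphi_i(x_u)$ and
\[
\psi_i(P)=\xi(P)+\one[P\text{ is forbidden}]+\varphi_i(P).
\]
Let $\varphi_i$ be the solution of
\begin{equation}\label{eq:phi}
\varphi_i(x)=\frac4N\sum_w\Big(\psi_i(P_{w,x})+\bar\psi_i(T(w))\Big),
\end{equation}
where $w$ runs over the vertices of $T_1,\dots,T_{i-1}$ on the side of $x$. The linear part of this equation is nonnegative and has sup norm at most $8\eps$. So the solution exists, and it is unique and nonnegative. A placement $P$ of $T_i$ is \emph{forbidden} if $\xi(P)+\varphi_i(P)>1/8$, and \emph{allowed} otherwise. Allowed placements are injective.

\begin{lemma}\label{lem:Psi}
We have $\Psi:=\sum_i\bar\psi_i(T_i)\le10\sum_i\bar\xi(T_i)$.
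\end{lemma}

\begin{proof}
Let $b_i$ be the larger of the means of $\varphi_i$ over the two sides. Averaging \eqref{eq:phi} gives
\[
b_i\le\frac8N\sum_{j<i}s_j\big(\bar\psi_j(T_j)+s_jb_i\big)\le\frac{8s_i\Psi}N+8\eps b_i ,
\]
so $b_i\le16s_i\Psi/N$. By Markov's inequality, $\bar\psi_i(T_i)\le9(\bar\xi(T_i)+s_ib_i)$. Summing over $i$ gives $\Psi\le9\sum_i\bar\xi(T_i)+144\eps\Psi$.
\end{proof}

\subsection{Pinning one vertex}

Let $S$ be a forest in $H$ with $\comp(S)$ components, and let $B$ be a set of trees of $F$. Let $\emb_S(B)$ be the number of ways to give the trees of $B$ allowed placements that are disjoint from each other and from $S$. Put
\[
Z(S,B)=\frac{N^{\comp(S)}\emb_S(B)}{I(S\sqcup B)} .
\]
We call $(S,B)$ a \emph{state with $K$ pieces} if $S$ consists of $K$ disjoint pieces, possibly joined by further edges called \emph{links}, and these pieces come from allowed placements of distinct trees outside $B$. Then $S\sqcup B$ has at most $\eps N$ vertices. Adding a link labelled $t$ multiplies $Z$ by $(N-q_t)/N\le1$, where $q_t$ counts the edges labelled $t$ already in $S\sqcup B$. Define
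\[
M=\max\big\{2^{-K}Z(S,B):\ K\ge0,\ (S,B)\text{ is a state with $K$ pieces}\big\}.
\]
Note that $M\ge Z(\varnothing,\varnothing)=1$.

A placement \emph{fits} if it is allowed and disjoint from $S$. For $T\in B$, the definitions give
\begin{equation}\label{eq:avg}
Z(S,B)=\frac1N\sum_{P\text{ placement of }T}\one[P\text{ fits}]\,Z(S\sqcup P,B-T).
\end{equation}

Let $x\notin S$. We write $S+x$ for a forest obtained by adding $x$, either as a leaf attached by an edge of $H$ labelled $t$, or as an isolated vertex. In the second case $t=\varnothing$ and $q_t=0$. If a fitting placement $P$ covers $x$, then $S+P$ denotes the union of $S+x$ and $P$. Let $v$ be the number of vertices of $S\sqcup B$ on the side of $x$. Let $W$ be the set of vertices of $B$ on that side that have no edge labelled $t$.

A configuration counted by $\emb_S(B)$ either avoids $x$ or sends exactly one vertex $w$ to $x$. In the second case $w\in W$, since otherwise a neighbour of $w$ would land in $S$. After normalising, this reads
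\[
(N-q_t)Z(S,B)=(N-v)Z(S+x,B)+\sum_{w\in W}Z_w,
\]
where $Z_w=\one[P_{w,x}\text{ fits}]\,Z(S+P_{w,x},B-T(w))$. Now $v-q_t=|W|+v'$, where $v'\le|S|$ counts the vertices of $S$ on this side with no edge of $S$ labelled $t$. Hence
\begin{equation}\label{eq:step}
(N-v)\big(Z(S+x,B)-Z(S,B)\big)=v'Z(S,B)+\sum_{w\in W}\big(Z(S,B)-Z_w\big).
\end{equation}

\begin{lemma}[Self-bounding estimate]\label{lem:step}
Fix $i$, and let $v_i(B)$ be the total size of the trees $T_j\in B$ with $j\ge i$. For every state $(S,B)$ with at most $K$ pieces and every extension $S+x$ with label $t$,
\[
\frac{|Z(S+x,B)-Z(S,B)|}{2^KM}\le\lambda+\gamma_t(x,S)+\varphi_i(x),
\]
where $\lambda=\lambda(S,t,B)=\big(4|S|+16v_i(B)+16m(t)\big)/N$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $T\in B$, root it at a vertex $w$, and let $P$ be a placement of $T$. We consider two ways of adding $P$ to $S$. Either $P=P_{w,x}$ is attached by the edge that attaches $x$, and we put $t_w=t$, or $P$ is not attached, and $t_w=\varnothing$. In both cases write $S+P$ for the result, and set
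\[
\Theta(P)=\frac{\big|\one[P\text{ fits}]\,Z(S+P,B-T)-Z(S,B-T)\big|}{2^{K+1}M}\le1 .
\]
Let $\bar\Theta(T)$ be the average over unattached placements. By \eqref{eq:avg} and \eqref{eq:step},
\begin{equation}\label{eq:rec}
\frac{|Z(S+x,B)-Z(S,B)|}{2^KM}\le\frac{2|S|}N+\frac4N\sum_{w\in W}\Big(\Theta(P_{w,x})+\bar\Theta(T(w))\Big).
\end{equation}
This proves the lemma when $B$ is empty.

If $P$ fits, add its vertices one at a time, parents before children, and apply the induction hypothesis with $B-T$ and $K+1$. The path from a vertex $u$ to any earlier vertex begins with the label $t_u$. So all terms internal to $P$ are included in $\xi(P)$, and we obtain
\begin{equation}\label{eq:tree}
\Theta(P)\le|T|\,\lambda(S,t_w,B-T)+\psi_i(P)+\sum_{u\in T}\Big(\one[x_u\in S]+\gamma_{t_u}(x_u,S)\Big).
\end{equation}
This also holds if $P$ does not fit, since the right side is then at least $1$.

Call $w\in W$ \emph{ordinary} if it lies in one of $T_1,\dots,T_{i-1}$ and no label at $w$ clashes with $t$. At most $v_i(B)+m(t)$ vertices of $W$ are not ordinary. Using $\Theta\le1$, these vertices and the first term of \eqref{eq:rec} together contribute at most $\lambda/2$. For the ordinary vertices we substitute \eqref{eq:tree} in \eqref{eq:rec} and bound the resulting terms in turn.
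\begin{itemize}
\item The terms $|T|\lambda(S,t_w,B-T)$ contribute at most $8\eps\lambda$.
\item The terms $\psi_i$ contribute at most $\varphi_i(x)$, by \eqref{eq:phi}.
\item In a uniform placement each $x_u$ is uniform on its side. So the last sum in \eqref{eq:tree} has mean at most $2|T||S|/N$, and through $\bar\Theta$ it contributes at most $2\eps\lambda$.
\item For $P_{w,x}$, the term $u=w$ of that sum is $\gamma_t(x,S)$. These terms contribute at most $4\eps\gamma_t(x,S)$.
\item For $P_{w,x}$ and $u\ne w$, we have $x_u=x[w,u]$, and the word $t[w,u]$ is reduced and ends in $t_u$. Splitting off the first pair in the definition of $\fm$ gives
\[
\frac8N\sum_{w\text{ ordinary}}\ \sum_{u\ne w}\Big(\one[x_u\in S]+\gamma_{t_u}(x_u,S)\Big)\le\gamma_t(x,S).
\]
So these terms contribute at most $\gamma_t(x,S)/2$.
\end{itemize}
The total is at most $(\frac12+10\eps)\lambda+(\frac12+4\eps)\gamma_t(x,S)+\varphi_i(x)$.
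\end{proof}

\subsection{Conclusion}

It remains to bound $M$. This is where sparseness is used.

\begin{lemma}\label{lem:M}
We have $M=\max_BZ(\varnothing,B)$.
\end{lemma}

\begin{proof}
Suppose that $M$ is attained at a state $(S,B)$ with $K\ge1$ pieces. Deleting links does not decrease $Z$, so we may assume that there are none. Root each piece. Let $Q$ be a piece, coming from an allowed placement $P$ of $T_i$. Add its vertices to $S\setminus Q$ one at a time, and apply Lemma \ref{lem:step} with this value of $i$. Since $s_iv_i(B)\le\Phi(F)\le\eps N$, we get
\[
\frac{Z(S,B)-Z(S\setminus Q,B)}{2^KM}\le\frac{4|Q||S|}N+16\eps+\xi(P)+\varphi_i(P)+\sum_{x\in Q}\gamma_{t_x}(x,S\setminus Q).
\]
Here $\xi(P)+\varphi_i(P)\le1/8$, and $|S|^2\le K\eps N$ by Cauchy--Schwarz. By \eqref{eq:sparse}, the average of the right side over the $K$ pieces is at most $1/4+20\eps<1/2$. Also $Z(S\setminus Q,B)\le2^{K-1}M$ for every $Q$. Hence $Z(S,B)<2^KM$, a contradiction.
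\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:emb}]
Let $B$ be nonempty, and let $T_i$ be its tree of largest index, so that $v_i(B-T_i)=0$. By \eqref{eq:avg} and \eqref{eq:tree} with $S=\varnothing$ and $K=0$,
\[
|Z(\varnothing,B)-Z(\varnothing,B-T_i)|\le2M\bar\psi_i(T_i).
\]
Removing the trees in decreasing order gives $|Z(\varnothing,B)-1|\le2M\Psi$ for every $B$. If $\Psi\le1/4$, then Lemma \ref{lem:M} gives $M\le1+M/2$, so $M\le2$ and $Z(\varnothing,F)\ge1-4\Psi$. This last inequality is trivial if $\Psi>1/4$. By Lemma \ref{lem:Psi}, every sparse $H$ therefore satisfies
\begin{equation}\label{eq:final}
\frac{\emb(F,H)}{I(F)}\ge Z(\varnothing,F)\ge1-40\sum_i\bar\xi(T_i).
\end{equation}

Finally we average over $\pi_2$. Let $u\ne u'$ lie in a tree $T$, and take a uniform placement of $T$. Then $x_{u'}$ is uniform and independent of $\pi_2$. The event $x_u=x_{u'}$ says that the reduced word $[u',u]$ fixes $x_{u'}$. Similarly, if $t(u,u')\omega$ is reduced, the event $x_u\omega=x_{u'}$ says that the reduced word $[u',u]\omega$ fixes $x_{u'}$. By Lemma \ref{lem:return}, the pair $(u,u')$ contributes at most
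\[
\sum_{j\ge0}(8\eps)^j\,\frac{2D^2(j+1)^2}N=O(1/N)
\]
to the expectation of the first two terms of $\xi$. Hence
\[
\E\sum_i\bar\xi(T_i)\le O\big(\Phi(F)/N\big)+16\,\Xi/N=O(\eps).
\]
The proposition now follows from \eqref{eq:final} and Lemma \ref{lem:sparse}.
\end{proof}

\end{document}
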